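\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\cdimh}{\mathcal{C}dim_H}
\DeclareMathOperator{\gcdimh}{\mathcal{G}\mathcal{C}dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractal percolation is not minimal]{A short proof that fractal percolation is not minimal for conformal dimension}
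\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Rossi and Suomala that the conformal dimension of fractal percolation is almost surely a constant below its Hausdorff dimension. The dimension is lowered by sending each point to a weighted average of the centres of the isolated cubes containing it.
\end{abstract}

\maketitle

\section{Introduction}

Whether the Hausdorff dimension of a given fractal can be lowered by a quasisymmetric mapping is often hard to decide. For fractal percolation, Rossi and Suomala \cite{RS} proved that it almost surely can. Most of their work goes into showing that a map, defined by substitutions in the symbolic codes of points, is quasisymmetric. In this note we use instead a map given by a one-line formula, whose distortion can be read off from the convexity of cubes.

\subsection{Conformal dimension}
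A homeomorphism $f\colon (X,\varrho)\to(Y,\varrho')$ of metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$, called a control function, such that
\[
 \frac{\varrho'(f(x),f(y))}{\varrho'(f(x),f(z))}\le\eta\left(\frac{\varrho(x,y)}{\varrho(x,z)}\right)
 \qquad\text{for all }x,y,z\in X\text{ with }x\ne z.
\]
The \emph{conformal dimension} $\cdimh X$ is the infimum of $\dimh f(X)$ over all such maps. For $X\subset\R^d$, allowing only quasisymmetries $f\colon\R^d\to\R^d$ gives the \emph{global conformal dimension} $\gcdimh X$. Thus $\cdimh X\le\gcdimh X\le\dimh X$. The set $X$ is \emph{minimal} for either notion if the corresponding infimum equals $\dimh X$. The book \cite{MT} is a general reference.

\subsection{Conformal dimension of self-similar and random sets}
Contracting nested, well separated cubes is a classical way to change dimension, going back at least to Gehring and V\"ais\"al\"a \cite{GV}. When such separation is available at every location and scale, as for strongly separated self-similar sets, the conformal dimension is zero; see \cite{DS}. Holes alone are not enough, since $K\times[0,1]$ is minimal for every compact $K\subset\R^{d-1}$ \cite{BT}.

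Both behaviours occur among random sets. The graph of Brownian motion is minimal \cite{BHL}, and so is fat fractal percolation, in which the retention probability tends to one with the generation \cite{AEP}. The Brownian sphere and the Brownian tree are not: their conformal dimensions are $2$ and $1$ \cite{MiT1,MiT2}. For ordinary fractal percolation, the only earlier proof of non-minimality that we know of is the one in \cite{RS}.

\subsection{Main result}
Fractal percolation is obtained by cutting $[0,1]^d$ into $M^d$ equal cubes, keeping each independently with probability $p$, and repeating this in every cube that is kept. We prove the following.

\begin{theorem}[Rossi and Suomala {\cite[Theorem 1.1]{RS}}]\label{thm:main}
Let $d\ge1$, $M\ge2$ and $0<p<1$, and let $E\subset\R^d$ be the fractal percolation set with these parameters. There is a constant $t=t(d,M,p)$ such that, almost surely conditioned on $E\ne\varnothing$,
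\[
 \cdimh E=t<\dimh E.
\]
\end{theorem}

The strategy is that of \cite{RS}: contract the pieces of $E$ that are surrounded by empty space, and show that this happens at enough scales to lower the dimension. We carry it out differently in two respects.

First, the pieces we contract are \emph{islands}, that is, surviving cubes all of whose neighbours are discarded. The number of islands containing a given surviving cube is binomial, so the dimension estimate is a single expectation. Second, if $c_k(x)$ is the centre of the $k$th largest island containing $x$, we map $x$ to the average
\[
 (1-\lambda)\sum_{k\ge1}\lambda^{k-1}c_k(x).
\]
No coding of points is involved, and the distortion estimate comes down to the fact that an average of points of a cube lies in that cube. The series is a form of the usual expansion of a point of a Cantor set along its address. Sums of simple maps were also used to construct quasisymmetries, in a different way, by Kovalev \cite{Ko}.

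Section \ref{sec:perc} introduces the model and its islands, and Theorem \ref{thm:main} is proved in Section \ref{sec:cd}. In Section \ref{sec:gcd} we insert a cut-off in the same series and obtain the global version of the theorem. No result of \cite{RS} is used.

\section{Fractal percolation}\label{sec:perc}

We use the maximum norm $|\cdot|$ on $\R^d$, so that the diameter of a cube $Q$ is its side length $\ell(Q)$. This bi-Lipschitz change of metric affects neither dimensions nor quasisymmetry.

For $n\ge1$, let $\QQ_n$ be the family of closed cubes $M^{-n}(i+[0,1]^d)$, $i\in\Z^d$, and let $\QQ=\bigcup_n\QQ_n$. For $Q\in\QQ_n$ and $1\le j\le n$, write $Q|_j$ for the cube of $\QQ_j$ containing $Q$. Two distinct cubes of $\QQ_n$ are \emph{neighbours} if they intersect. Otherwise they are at distance at least $M^{-n}$. Each cube has $3^d-1$ neighbours.

Let $\omega=(X_Q)_{Q\in\QQ}$ be independent random variables with $\PP(X_Q=1)=p$ and $\PP(X_Q=0)=1-p$. Let $\BB_n$ be the $\sigma$-algebra generated by the variables of the first $n$ generations. The surviving cubes and the fractal percolation set are
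\[
 T_n=\{Q\in\QQ_n: Q\subset[0,1]^d,\ X_{Q|_1}=\dots=X_{Q|_n}=1\},
 \qquad
 E=\bigcap_{n\ge1}\bigcup_{Q\in T_n}Q.
\]
The variables attached to cubes outside $[0,1]^d$, or inside discarded cubes, have no effect on $E$. They are included so that all cubes can be treated alike.

We need one classical fact about this model; see \cite[Theorem 3.7.1]{BP}. If $p\le M^{-d}$, then $E=\varnothing$ almost surely. If $p>M^{-d}$, then $\PP(E\neq\varnothing)>0$ and, almost surely on $E\ne\varnothing$,
\begin{equation}\label{eq:dim}
 \dimh E=s:=d+\frac{\log p}{\log M}>0.
\end{equation}
There is nothing to prove in the first case, so we assume $p>M^{-d}$ from now on.

A cube $I\in T_n$ is an \emph{island} if $X_Q=0$ for every neighbour $Q$ of $I$. For $Q\in T_n$, let $N(Q)$ be the number of islands containing $Q$, and put
\[
 q=(1-p)^{3^d-1}>0.
\]

\begin{lemma}\label{lem:islands}
\leavevmode
\begin{enumerate}
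\item[(a)] Let $I$ be an island. Let $A$ be a one-point subset of $E$, or an island with $\ell(A)\le\ell(I)$. Then either $A\subset I$ or $\dist(A,I)\ge\ell(I)$.
\item[(b)] Let $Q\in\QQ_n$ be contained in $[0,1]^d$. Conditioned on $Q\in T_n$, the number $N(Q)$ is binomial with parameters $n$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $I\in T_n$, then $A$ lies in some cube of $T_n$, and this cube is not a neighbour of $I$.

(b) Given $Q\in T_n$, the cube $Q|_j$ is an island exactly when $X$ vanishes on its neighbours, an event of probability $q$. For $j=1,\dots,n$ these events depend on disjoint sets of variables, none of which contains any of $X_{Q|_1},\dots,X_{Q|_n}$.
\end{proof}

\section{Conformal dimension of fractal percolation}\label{sec:cd}

We begin with the constancy of the conformal dimension. As in \cite{RS}, this is an instance of the standard zero-one law for inherited properties \cite[Proposition 5.6]{LP}; we include a proof. We set $\cdimh\varnothing=0$.

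\begin{proposition}\label{prop:constant}
There is $t=t(d,M,p)$ such that $\cdimh E=t$ almost surely on $E\ne\varnothing$.
\end{proposition}

\begin{proof}
Let $t$ be the essential supremum of $\cdimh E$. Fix $\alpha<t$ and let $H$ be the event $\cdimh E>\alpha$, so that $\PP(H)>0$. If $Q\in T_n$, then $E$ contains a scaled copy of the percolation set generated by the variables $X_{Q'}$, $Q'\subsetneq Q$, which are independent of $\BB_n$. Conformal dimension is monotone under inclusion and invariant under similarities. Hence $\PP(H\mid\BB_n)\ge\PP(H)$ on $\{T_n\ne\varnothing\}$, and so on $\{E\ne\varnothing\}$. By L\'evy's zero-one law, $\PP(H\mid\BB_n)\to\mathbf 1_H$ almost surely. Thus $H$ holds almost surely on $E\ne\varnothing$, and we let $\alpha\uparrow t$.
\end{proof}

\begin{remark}
For completeness, we check that $\cdimh E$ is measurable for the completion of $\PP$. By Tietze's extension theorem, $\cdimh E(\omega)<\alpha$ if and only if there are a rational $\beta\in(0,\alpha)$, a control function $\eta$ and a continuous $\varrho\colon[0,1]^d\times[0,1]^d\to[0,\infty)$ such that
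\begin{enumerate}
\item[(i)] $\varrho$ is a metric on $E(\omega)$, and the identity map onto $(E(\omega),\varrho)$ is quasisymmetric with control function $\eta$;
\item[(ii)] $E(\omega)$ has finite open covers $\{U_i\}$ with $\sum_i(\sup_{U_i\times U_i}\varrho)^\beta$ arbitrarily small.
\end{enumerate}
Since $\{(\omega,x):x\in E(\omega)\}$ is compact, both are $G_\delta$ conditions on $(\omega,\eta,\varrho)$, where functions carry the topology of locally uniform convergence. The event is therefore analytic, and analytic sets are universally measurable \cite[Theorem 21.10]{Ke}.
\end{remark}

We now define the map. By Lemma \ref{lem:islands}(a), two islands that intersect are nested. So the islands containing a point $x\in E$ form a decreasing sequence
\[
 I_1(x)\supsetneq I_2(x)\supsetneq\cdots.
\]
If this sequence is finite or empty, we set $I_k(x)=\{x\}$ for all remaining $k$. Let $c_k(x)$ be the centre of $I_k(x)$. Fix any $0<\lambda<1$, and define
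\begin{equation}\label{eq:f}
 f(x)=(1-\lambda)\sum_{k\ge1}\lambda^{k-1}c_k(x),\qquad F=f(E).
\end{equation}
For example, if $x$ lies in just one island, with centre $c$, then $f(x)=c+\lambda(x-c)$.

Theorem \ref{thm:main} follows from Proposition \ref{prop:constant} and the next two lemmas.

\begin{lemma}\label{lem:drop}
Almost surely on $E\neq\varnothing$, we have $\dimh F<\dimh E$.
\end{lemma}

\begin{lemma}\label{lem:qs}
For every $\omega$, the map $f\colon E\to F$ is quasisymmetric.
\end{lemma}

Both rest on one estimate, which plays the role of \cite[Proposition 3.5]{RS}. For distinct $x,y\in E$, let $N(x,y)$ be the number of islands containing both points.

\begin{proposition}\label{prop:geom}
For all distinct $x,y\in E$,
\begin{equation}\label{eq:geom}
 \tfrac13\lambda^{N(x,y)}|x-y|\le|f(x)-f(y)|\le3\lambda^{N(x,y)}|x-y|.
\end{equation}
\end{proposition}

\begin{proof}
Write $N=N(x,y)$. The first $N$ terms of the series for $f(x)$ and $f(y)$ agree, so
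\[
 f(x)-f(y)=\lambda^N(x'-y'),\qquad\text{where}\quad x'=(1-\lambda)\sum_{k\ge1}\lambda^{k-1}c_{N+k}(x)
\]
and $y'$ is defined likewise. Let $A=I_{N+1}(x)$ and $B=I_{N+1}(y)$. The point $x'$ is an average of points of the compact convex set $A$, so $x'\in A$. Similarly $y'\in B$.

Since $y\notin A$ and $x\notin B$, neither set contains the other. By Lemma \ref{lem:islands}(a), both have diameter at most $D=\dist(A,B)$. Hence $|x-y|$ and $|x'-y'|$ both lie between $D$ and $3D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drop}]
The sets $f(E\cap Q)$, $Q\in T_n$, cover $F$. By \eqref{eq:geom}, their diameters are at most $3\lambda^{N(Q)}M^{-n}$. Each of the $M^{dn}$ cubes of $\QQ_n$ in $[0,1]^d$ survives with probability $p^n$, so for $\alpha>0$ Lemma \ref{lem:islands}(b) gives
\begin{equation}\label{eq:moment}
 \EE\sum_{Q\in T_n}\bigl(\lambda^{N(Q)}M^{-n}\bigr)^\alpha=\varphi(\alpha)^n,
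 \qquad \varphi(\alpha)=pM^{d-\alpha}(1-q+q\lambda^\alpha).
\end{equation}
If $\varphi(\alpha)<1$, these expectations are summable in $n$. The sums then tend to zero almost surely, and $\dimh F\le\alpha$. By \eqref{eq:dim}, $\varphi(s)=1-q+q\lambda^s<1$, so by continuity $\varphi(\alpha)<1$ for some $\alpha\in(0,s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:qs}]
By \eqref{eq:geom}, $f$ is injective and Lipschitz, hence a homeomorphism of the compact set $E$ onto $F$. Let $x,y,z\in E$ with $y,z\ne x$, and put
\[
 \tau=\frac{|x-y|}{|x-z|},\qquad j=N(x,z)-N(x,y).
\]
If $j\ge1$, then $j$ nested islands contain $x$ and $z$ but not $y$. The smallest has side at least $|x-z|$, and by Lemma \ref{lem:islands}(a) the largest has side at most $|x-y|$. Hence $M^{j-1}\le\tau$. Whatever the sign of $j$, we thus have $M^{j-1}\le\max\{1,\tau\}$. Writing $\lambda=M^{-\gamma}$ with $\gamma>0$, we get from \eqref{eq:geom}
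\[
 \frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le9\lambda^{-j}\tau\le9\lambda^{-1}\max\{\tau,\tau^{1+\gamma}\}.\qedhere
\]
\end{proof}

\section{Global conformal dimension}\label{sec:gcd}

The same series also gives the global statement.

\begin{theorem}[Rossi and Suomala {\cite[Theorem 4.1]{RS}}]\label{thm:glob}
Almost surely on $E\neq\varnothing$, we have $\gcdimh E<\dimh E$.
\end{theorem}

We take $\lambda=35/36$. By Lemma \ref{lem:drop}, it suffices to extend $f$ to a quasisymmetry of $\R^d$ onto itself.

Let $\II_k$ be the family of islands $I$ with $N(I)=k$. Write $c_I$ for the centre of $I$, and $rI$ for the concentric cube of side $r\ell(I)$. No member of $\II_k$ contains another, so by Lemma \ref{lem:islands}(a) the cubes $2I$, $I\in\II_k$, have disjoint interiors. For $j\ge1$, every $J\in\II_{k+j}$ lies in some $I\in\II_k$, and then
\begin{equation}\label{eq:nested}
 \ell(J)\le2^{-j}\ell(I),\qquad 2J\subset(1+2^{-j})I.
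\end{equation}

Define $u_k\colon\R^d\to\R^d$ by
\[
 u_k(x)=\min\left\{1,\frac{4\dist(x,\partial(2I))}{\ell(I)}\right\}(x-c_I)\qquad\text{if }x\in2I,\ I\in\II_k,
\]
and by $u_k=0$ outside these cubes. Then $u_k(x)=x-c_I$ on $\frac32I$. On $2I$, the map $u_k$ is bounded by $\ell(I)$ and is $5$-Lipschitz. It vanishes on $\partial(2I)$, so it is $5$-Lipschitz on all of $\R^d$: cut the segment between two points where it leaves the cubes containing them.

If $x\in E$, then $u_k(x)=x-c_k(x)$. Indeed, either $I_k(x)\in\II_k$, or $c_k(x)=x$ and, by Lemma \ref{lem:islands}(a), $x$ lies in none of the cubes $2I$, $I\in\II_k$. Therefore
\begin{equation}\label{eq:ext}
 f(x)=x-(1-\lambda)\sum_{k\ge1}\lambda^{k-1}u_k(x),\qquad x\in\R^d,
\end{equation}
is a continuous extension of \eqref{eq:f}, and $|f(x)-x|\le1$.

For distinct $x,y\in\R^d$, let $N^*(x,y)$ be the largest $k$ such that $x,y\in\frac32I$ for some $I\in\II_k$, or $0$ if there is no such $k$. The counterpart of Proposition \ref{prop:geom} is as follows.

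\begin{proposition}\label{prop:glob}
Let $x,y\in\R^d$ be distinct and let $N=N^*(x,y)$.
\begin{enumerate}
\item[(a)] If $k\ge N+3$, $J\in\II_k$, and $2J$ contains $x$ or $y$, then $\ell(J)\le2^{N+4-k}|x-y|$.
\item[(b)] We have $\frac12\lambda^N|x-y|\le|f(x)-f(y)|\le\frac32\lambda^N|x-y|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $I\in\II_{N+1}$ contain $J$. By \eqref{eq:nested}, one of the two points lies in $\frac54I$. By the definition of $N$, the other lies outside $\frac32I$. Hence $|x-y|\ge\ell(I)/8\ge2^{k-N-4}\ell(J)$.

(b) For each $k\le N$, by \eqref{eq:nested}, both points lie in $\frac32I$ for some $I\in\II_k$, so $u_k(x)-u_k(y)=x-y$. Thus \eqref{eq:ext} gives
\[
 \bigl|f(x)-f(y)-\lambda^N(x-y)\bigr|\le(1-\lambda)\lambda^N\sum_{k>N}|u_k(x)-u_k(y)|.
\]
The first two terms of the sum are at most $5|x-y|$ each. By (a), the remaining terms add up to at most $2\sum_{k\ge N+3}2^{N+4-k}|x-y|=8|x-y|$. Since $18(1-\lambda)=\frac12$, the claim follows.
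\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
By Proposition \ref{prop:glob}(b), $f$ is injective. For $w\in\R^d$, the map $x\mapsto w+x-f(x)$ sends the closed unit ball about $w$ into itself. By Brouwer's theorem it has a fixed point, so $f$ is onto. Being also continuous and proper, $f$ is a homeomorphism of $\R^d$.

Let $y,z\ne x$, and put $\tau=|x-y|/|x-z|$ and $j=N^*(x,z)-N^*(x,y)$. If $j\ge3$, choose $J\in\II_{N^*(x,z)}$ with $x,z\in\frac32J$. Proposition \ref{prop:glob}(a) gives
\[
 |x-z|\le\tfrac32\ell(J)\le24\cdot2^{-j}|x-y|.
\]
So $2^j\le24\max\{1,\tau\}$ for every value of $j$. As $\frac12<\lambda<1$, Proposition \ref{prop:glob}(b) yields
\[
 \frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le3\lambda^{-j}\tau\le72\max\{\tau,\tau^2\}.\qedhere
\]
\end{proof}

\begin{remarks}
\emph{a)} Section \ref{sec:cd} allows any $\lambda\in(0,1)$. Letting $\lambda\to0$ in \eqref{eq:moment}, we find that the constant in Theorem \ref{thm:main} satisfies
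\[
 t\le\max\left\{0,\ s+\frac{\log\bigl(1-(1-p)^{3^d-1}\bigr)}{\log M}\right\}.
\]
For $M\ge3$, the bound in \cite[Remarks 4.3]{RS} has $(1-2/M)^d(1-p)^{M^d-(M-2)^d}$ in place of $(1-p)^{3^d-1}$. That quantity is smaller, since $M^d-(M-2)^d\ge3^d-1$, so the present bound improves on it. To our knowledge, the exact value of $t$ is not known in general.

\emph{b)} In Section \ref{sec:gcd} we kept $\lambda$ close to $1$ to shorten the proof. The explicit bound for $\gcdimh E$ obtained there is the root of $\varphi(\alpha)=1$ with $\lambda=35/36$. We do not claim the improvement in a) for the global dimension.
\end{remarks}

\end{document}
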